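\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.25in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\dBL}{d_{\mathrm{BL}}}
\DeclareMathOperator{\Law}{Law}

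\title[One Lyapunov function for the small-forcing limit]
{One Lyapunov function for the small-forcing limit of radially stabilized
transport equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60H15; Secondary 37L40, 60G10}
\keywords{Radial It\^o noise, invariant measures, Lyapunov function, coupling,
Cauchy law}

\begin{document}

\begin{abstract}
Chen and Gao proved that, for transport equations stabilized by a radial It\^o
noise, all invariant measures converge after rescaling to a single Cauchy law
as the additive forcing $\eta$ tends to zero. We give a short, self-contained
proof. It rests on one Lyapunov inequality for the Galerkin approximations of
the nonlinear equation and of its linear limit, taken as a pair. This
inequality gives the stationary moment bound together with the convergence of
invariant measures, fractional moments, Wasserstein distances, and stationary
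path laws. No energy identity in infinite dimensions is needed, and the
comparison of the two equations has no exit time and no parameter to optimize.
The resulting exponent of convergence is more than twice the known one. An
appendix improves the bounded--Lipschitz rate to $\eta^{1/2}$ and shows that
this rate is optimal under the general hypotheses.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
An It\^o noise that points along the state produces a negative drift in concave
functions of the norm. For ordinary differential equations this is a classical
way to prevent explosion \cite{Kh,AMR}. Bagnara, Maurelli, and Xu \cite{BMX}
applied it, through Galerkin approximations, to the Euler equations and other
equations that lose a derivative. Invariant measures for fluid equations with
related noises are constructed in \cite{KTW,BFZ}. Cauchy laws are known to
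arise when additive and multiplicative noises act together \cite{DG,DM}.

Chen and Gao \cite{CG} added a small additive forcing to radially stabilized
transport equations and found the limit of the whole set of invariant measures.
Their result covers active scalars, ideal magnetohydrodynamics, EPDiff, and the
Camassa--Holm, Degasperis--Procesi, and Hunter--Saxton equations. Theirs is the
only earlier proof we know. The purpose of this paper is to give a simpler one.

\subsection{The stochastic model}
The equation is posed on a pair of Hilbert spaces $V\Subset X$ and reads
\[
 \dd U+F(U)\dd t=\psi(\rho(U))U\dd W+\eta G\dd B,\qquad 0<\eta\le1,
\]
with a scalar Brownian motion $W$ and an independent cylindrical Brownian motion
$B$. The drift $F:V\to X$ and the amplitude $\rho:V\to[0,\infty)$ are
homogeneous of degrees two and one. Hence $v=U/\eta$ solves
\begin{equation}\label{eq:v}
 \dd v=-\eta F(v)\dd t+\psi(\eta\rho(v))v\dd W+G\dd B,
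\end{equation}
and we work with this equation only. Its formal limit, with $a_0=\psi(0)$, is
\begin{equation}\label{eq:z}
 \dd z=a_0z\dd W+G\dd B.
\end{equation}
Let $\cJ_\eta$ be the set of invariant probabilities of \eqref{eq:v} carried by
$V$, and put
\[
 \nu_*=\Law\Bigl(\frac{Z}{a_0|\zeta|}\Bigr),\qquad
 Z\sim\mathcal N(0,GG^*),\quad \zeta\sim\mathcal N(0,1)\quad\text{independent}.
\]
The strength of the radial noise is measured by an exponent $p\in(0,1/2)$, and
$q=2p$; see Assumption~\ref{ass}. The main theorem of Chen and Gao
\cite[Theorem~4.2]{CG} states that, for $\eta\le e^{-1}$,
\begin{equation}\label{eq:CG}
 \sup_{\nu\in\cJ_\eta}\dBL(\nu,\nu_*)\le K(1+\log\eta^{-1})\eta^\vartheta,
 \qquad
 \frac1\vartheta=1+\frac2q+\frac{1+2a_0^2}{q(1-q)a_0^2},
\end{equation}
where $\dBL$ is the bounded--Lipschitz distance over $X$. It also states that
the stationary path laws converge, and that moments and Wasserstein distances
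of every order $\alpha<q$ converge uniformly over $\cJ_\eta$.

\subsection{Analytical strategy}
Drive \eqref{eq:v} and \eqref{eq:z} by the same noises, and write
$y=1+\norm v_V^2$. The coefficients of the two equations differ by terms of
size about $\eta y$. The difficulty is that the available stationary bound
controls only the small power $y^p$.

The proof in \cite{CG} first builds a local theory with cutoffs and recovers
the It\^o formula for $\norm v_V^2$, from which it derives the stationary
bound. It then estimates $v-z$ in mean square until $v$ leaves a ball. Finally
it chooses the radius and the time horizon to balance this estimate against an
exit probability and a mixing error.

We instead adjoin $y$ to the rescaled difference as one more coordinate:
\begin{equation}\label{eq:D}
 \xi=\Bigl(\frac{v-z}{\eta},\,y\Bigr)\in X\times\R,\qquad
 D=|\xi|=\bigl(\eta^{-2}\norm{v-z}_X^2+y^2\bigr)^{1/2}.
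\end{equation}
The vector $\xi$ solves $\dd\xi=a_0\xi\dd W$ up to errors of size about $y$,
and the main term makes $D^p$ decay. The extra coordinate guarantees $D\ge y$.
The errors therefore enter the It\^o formula for $D^p$ only through
$yD^{p-1}\le y^p$, which is the power that the radial noise controls. As a
result, for a large constant $A$,
\[
 H=D^p+Ay^p\qquad\text{satisfies}\qquad \LL H\le C-cH
\]
uniformly in $\eta$, where $\LL$ is the generator of the pair. We prove this in
finite dimensions and pass its consequences to the limit by Fatou's lemma.
Since $\norm{v-z}_X^p\le\eta^pH$, the theorem follows.

The common-noise coupling, the function $y^p$, and the contraction of
fractional moments by \eqref{eq:z} all appear in \cite{CG}. The use of global
Galerkin solutions follows \cite{BMX}, and taking limits of stationary Galerkin
laws goes back at least to \cite{FG}. Concave distances are combined with
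Lyapunov functions in \cite{HMS,EGZ}, and Rudolf and Schweizer \cite{RS} use a
Lyapunov function to control perturbations of a contracting Markov chain. What
we add is the choice \eqref{eq:D} and the inequality for $H$.

\subsection{Main results and organization}
We prove the following under hypotheses implied by those of \cite{CG}.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item \emph{Solutions and invariant measures.} Equation \eqref{eq:v} is
globally well posed, $\cJ_\eta$ is nonempty, and its elements obey a moment
bound independent of $\eta$ (Theorems~\ref{thm:wp} and~\ref{thm:inv}).
\item \emph{The small-forcing limit.} Every $\nu\in\cJ_\eta$ satisfies
$\dBL(\nu,\nu_*)\le C\eta^p$. Moments, Wasserstein distances, and path laws
converge with explicit rates (Theorem~\ref{thm:main}). Since
$1/\vartheta>4/q$, we have $\vartheta<p/2$, so this contains
\cite[Theorem~4.2]{CG}.
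\item \emph{The optimal exponent.} In fact $\dBL(\nu,\nu_*)\le C\eta^{1/2}$,
and the exponent cannot be raised in general (Appendix~\ref{app}).
\end{enumerate}

Section~\ref{sec:wp} proves the Lyapunov inequality and constructs solutions.
Section~\ref{sec:inv} treats invariant measures, and Section~\ref{sec:limit}
proves the limit theorem. These sections do not use the appendix. No result of
\cite{CG} is used anywhere. Apart from basic stochastic calculus and weak
convergence, we quote three classical facts about finite-dimensional
diffusions, each stated where it is needed.

\section{Well-posedness}\label{sec:wp}

\subsection{Phase spaces and assumptions}
Let $V$ and $X$ be real separable Hilbert spaces, with $V$ compactly embedded
in $X$. The balls $K_R=\{\norm u_V\le R\}$ are then compact in $X$, so
$\norm\cdot_V$, set equal to $+\infty$ off $V$, is lower semicontinuous on $X$.
The operator $G$ is Hilbert--Schmidt with values in $V$. The filtration
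$(\cF_t)$ satisfies the usual conditions. We take $\cF_0$ atomless, so that it
carries initial data of any law.

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=*]
\item There are projections $\Pi_n$ of $X$ onto finite-dimensional spaces
$V_n\subset V$, orthogonal in both $X$ and $V$, with $\Pi_n\to I$ strongly on
$X$.
\item $\rho:V\to[0,\infty)$ is Lipschitz for the norm of $X$, and $\rho(0)=0$.
\item $\norm{F(u)}_X\le C_F\norm u_V^2$. On each $K_R$, the map $F$ is
continuous from the topology of $X$ to $X$, and
$|\ip{F(u)-F(u')}{u-u'}_X|\le C_R\norm{u-u'}_X^2$.
\item $2|\ip{\Pi_nF(u)}{u}_V|\le C_V\rho(u)\norm u_V^2$ for all $n$ and
$u\in V_n$.
\item $\psi:[0,\infty)\to\R$ is locally Lipschitz, $a_0=\psi(0)>0$, and
$\psi(r)^2\ge b_0+b_1r$ with $b_0,b_1>0$. The exponent $q=2p\in(0,1)$ satisfies
$(1-q)b_1>C_V$.
\end{enumerate}
\end{assumption}

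These conditions follow from the hypotheses of \cite[Section~2]{CG}. There $V$
and $X$ are periodic Sobolev spaces preserved by finite-rank Fourier
multipliers $J_n$ with symbols $j(k/n)\in[0,1]$, where $j=1$ near the origin.
Take $\Pi_n=\lim_{l\to\infty}J_n^l$, the projection onto the modes with
$j(k/n)=1$. Then (A1) holds. Since $V_n\subset J_nX$ lies in the smooth core of
their hypothesis (H3), that hypothesis gives (A4). The remaining conditions are
contained in their (H1), (H2), (H4), (R3), and Assumption~2.3.

Throughout, $c,C>0$ denote constants independent of $n$, of $\eta\in(0,1]$, and
of the initial law. We abbreviate
\[
 a=a(v)=\psi(\eta\rho(v)),\qquad y=y(v)=1+\norm v_V^2 .
\]
By continuity $\psi\ge\sqrt{b_0}$. Moreover $|\psi(r)-a_0|\le Cr\psi(r)$ for
all $r\ge0$: use the Lipschitz bound if $r\le1$, and $a_0\le C\psi(r)$ if
$r\ge1$. Since $\rho(v)\le C\sqrt y$, we obtain
\begin{equation}\label{eq:a}
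 a\ge\sqrt{b_0},\qquad b_1\eta\rho(v)\le a^2,\qquad
 |a-a_0|\le C\eta\,a\sqrt y\qquad(v\in V).
\end{equation}

\subsection{The Lyapunov inequality}
The Galerkin system of level $n$ is the equation on $V_n\times V_n$
\begin{align}
 \dd v&=-\eta\Pi_nF(v)\dd t+av\dd W+\Pi_nG\dd B,\label{eq:vn}\\
 \dd z&=a_0z\dd W+\Pi_nG\dd B.\label{eq:zn}
\end{align}
Let $\LL$ be its generator. Along a solution,
\begin{equation}\label{eq:y}
 \dd y=\LL y\dd t+2a(y-1)\dd W+2\ip{v}{G\dd B}_V,\qquad |\LL y|\le Ca^2y.
\end{equation}
The bound follows from (A4) and \eqref{eq:a}, because
$\LL y=-2\eta\ip{\Pi_nF(v)}{v}_V+a^2(y-1)+\norm{\Pi_nG}_{\mathrm{HS}}^2$.

We apply the following computation twice.

\begin{lemma}[Concave powers of a norm]\label{lem:power}
Let $\xi$ be a nowhere vanishing It\^o process in a Euclidean space, with
$\dd\xi=h\dd t+(\sigma\xi+g)\dd W+S\dd B$ and $\sigma$ a scalar process. For
$0<\alpha\le1$, the drift of $|\xi|^\alpha$ is at most
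\[
 -\tfrac12\alpha(1-\alpha)\sigma^2|\xi|^\alpha
 +\alpha|\xi|^{\alpha-2}\Bigl[\ip\xi h+|\sigma\ip\xi g|
 +\tfrac12|g|^2+\tfrac12\norm S_{\mathrm{HS}}^2\Bigr].
\]
\end{lemma}

\begin{proof}
The gradient of $|\xi|^\alpha$ is $\alpha|\xi|^{\alpha-2}\xi$. Its Hessian is
$\alpha|\xi|^{\alpha-2}M$, where $M=I-(2-\alpha)|\xi|^{-2}\xi\otimes\xi$
satisfies $M\le I$ and $M\xi=-(1-\alpha)\xi$. Thus
\[
 \ip{M(\sigma\xi+g)}{\sigma\xi+g}
 \le-(1-\alpha)\sigma^2|\xi|^2+2|\sigma\ip\xi g|+|g|^2
\]
and $\operatorname{Tr}(S^*MS)\le\norm S_{\mathrm{HS}}^2$. Apply It\^o's
formula.
\end{proof}

The next proposition is the core of the proof. Recall $D$ from \eqref{eq:D},
and put $\lambda_\alpha=\frac12\alpha(1-\alpha)a_0^2$.

\begin{proposition}[Lyapunov inequality for the pair]\label{prop:lyap}
On $V_n\times V_n$,
\begin{align}
 \LL y^p&\le C-ca^2y^p,\label{eq:Ly}\\
 \LL D^\alpha&\le-\lambda_\alpha D^\alpha+Ca^2y^\alpha
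 \qquad(0<\alpha<1).\label{eq:LD}
\end{align}
There is $A>0$, independent of $n$ and $\eta$, such that $H=D^p+Ay^p$ satisfies
\begin{equation}\label{eq:LH}
 \LL H\le C-cH.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the size of $v$.}
Give $V_n$ the norm of $V$. Apply Lemma~\ref{lem:power} to $\xi=(v,1)$, for
which $|\xi|^2=y$ and
\[
 \sigma=a,\qquad h=(-\eta\Pi_nF(v),0),\qquad g=(0,-a),\qquad S=(\Pi_nG,0).
\]
By (A4), for $0<\alpha\le1$,
\begin{equation}\label{eq:size}
 \LL y^{\alpha/2}
 \le\frac\alpha2\bigl[C_V\eta\rho(v)-(1-\alpha)a^2\bigr]y^{\alpha/2}
 +Ca^2y^{\alpha/2-1}.
\end{equation}
Take $\alpha=q$ and $2c=p(1-q-C_V/b_1)>0$. Then \eqref{eq:a} gives
\[
 \LL y^p\le-ca^2y^p+a^2y^{p-1}(C-cy).
\]
The last term is positive only on a fixed ball of $V$, where it is bounded
uniformly in $\eta$. This proves \eqref{eq:Ly}.

\emph{Step 2: the difference.}
Now give $V_n$ the norm of $X$, and let $\xi=(\eta^{-1}(v-z),y)$. By
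\eqref{eq:vn}--\eqref{eq:y}, the lemma applies with $\sigma=a_0$ and
\begin{gather*}
 h=\bigl(-\Pi_nF(v),\,\LL y\bigr),\qquad
 S=\bigl(0,\,2\ip{v}{G\,\cdot\,}_V\bigr),\\
 g=\Bigl(\frac{a-a_0}{\eta}\,v,\ 2a(y-1)-a_0y\Bigr).
\end{gather*}
From (A3), \eqref{eq:a}, and \eqref{eq:y} we have $|h|\le Ca^2y$ and
$|g|+\norm S_{\mathrm{HS}}\le Cay$. Hence
\[
 \LL D^\alpha\le-\lambda_\alpha D^\alpha
 +Ca^2\bigl(yD^{\alpha-1}+y^2D^{\alpha-2}\bigr),
\]
and \eqref{eq:LD} follows because $D\ge y$.

\emph{Step 3: the sum.}
Add $A$ times \eqref{eq:Ly} to \eqref{eq:LD} with $\alpha=p$, choosing $A$ so
that the terms in $a^2y^p$ cancel. This gives $\LL H\le C-\lambda_pD^p$, and
$H\le(1+A)D^p$.
\end{proof}

We record the standard consequences of such inequalities. Let $Y\ge0$ be a
continuous It\^o process whose drift is at most $k-f_t$, with $k\ge0$ constant
and $f_t\ge0$. Then $Y_t+\int_0^tf_s\dd s+k(T-t)$ is a nonnegative local
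supermartingale on $[0,T]$, so
\begin{equation}\label{eq:super}
 \PP\Bigl(\sup_{t\le T}Y_t>N\Bigm|\cF_0\Bigr)\le\frac{Y_0+kT}{N},\qquad
 \E\int_0^Tf_t\dd t\le\E Y_0+kT.
\end{equation}
If $f=cY$, the same argument for $e^{ct}Y_t$ gives
\begin{equation}\label{eq:decay}
 \E[Y_t\mid\cF_0]\le e^{-ct}Y_0+k/c.
\end{equation}

\subsection{Global well-posedness}
By a \emph{solution} of \eqref{eq:v} we mean an adapted process on $[0,\infty)$
whose paths are continuous in $X$ and locally bounded in $V$, and which
satisfies the integrated equation in $X$. We regard \eqref{eq:v} as
\eqref{eq:vn} at level $n=\infty$, with $\Pi_\infty=I$. Equation \eqref{eq:z}
has Lipschitz coefficients and is well posed in $V$.

\begin{theorem}[Global solutions and Lyapunov bounds]\label{thm:wp}
For every $\cF_0$-measurable $v_0\in V$, equation \eqref{eq:v} has a unique
solution $v$. Suppose that $v^n$ solves \eqref{eq:vn}, that $v^n_0\to v_0$ in
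probability in $X$, and that the norms $\norm{v^n_0}_V$ are bounded in
probability. Then $v^n\to v$ in probability in $C([0,T];X)$ for every $T$.
If $z$ solves \eqref{eq:z} with the same noises and $z_0\in V$, then
$H_t=H(v_t,z_t)$ satisfies
\begin{equation}\label{eq:H}
 \E[H_t\mid\cF_0]\le e^{-ct}H_0+C,\qquad
 \PP\Bigl(\sup_{t\le T}H_t>N\Bigr)\le\frac{\E H_0+CT}{N}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: stability and uniqueness.}
Since $K_1$ is compact, $\delta_n=\norm{I-\Pi_n}_{V\to X}$ tends to zero. Let
$v,v'$ be solutions at levels $n,m\le\infty$, and let $\tau$ be the first time
one of them leaves $K_R$. Put $\delta=\delta_n+\delta_m$ if $n\ne m$ and
$\delta=0$ if $n=m$. With $w=v-v'$,
\begin{align*}
 \ip{\Pi_nF(v)-\Pi_mF(v')}{w}_X={}&\ip{F(v)-F(v')}{w}_X\\
 &-\ip{F(v)}{(I-\Pi_n)w}_X+\ip{F(v')}{(I-\Pi_m)w}_X.
\end{align*}
By (A3), before $\tau$ this is bounded in absolute value by $C_RY$, where
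$Y=\norm w_X^2+\delta$. The map $u\mapsto a(u)u$ is $X$-Lipschitz on $K_R$, and
$(\Pi_n-\Pi_m)G$ has Hilbert--Schmidt norm at most $C\delta$ in $X$. So the
drift of $Y$ is at most $C_RY$ before $\tau$. Applying \eqref{eq:super} to
$e^{-C_R(t\wedge\tau)}Y_{t\wedge\tau}$ gives
\begin{equation}\label{eq:stab}
 \PP\Bigl(\sup_{t\le T}\norm{w_t}_X^2>\varepsilon\Bigr)
 \le\E\Bigl[1\wedge\frac{e^{C_RT}(\norm{w_0}_X^2+\delta)}{\varepsilon}\Bigr]
 +\PP(\tau<T).
\end{equation}
Taking $n=m$ and $R\to\infty$ proves pathwise uniqueness at every level.

\emph{Step 2: finite levels.}
A finite-dimensional equation with continuous coefficients has a weak solution
up to explosion. If pathwise uniqueness holds, it has a strong solution, whose
law is the mixture of the laws with deterministic initial points
\cite[Chapter~IV, \S\S1--2]{IW}. For \eqref{eq:vn}, explosion is excluded by
\eqref{eq:Ly} and \eqref{eq:super}, applied up to the exit times from balls.
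The same bounds show that $\sup_{t\le T}\norm{v^n_t}_V$ is bounded in
probability, uniformly in $n$, whenever the initial norms are. In that case the
last term of \eqref{eq:stab} is uniformly small for large $R$. In particular,
\eqref{eq:vn} is Feller.

\emph{Step 3: the limit.}
Let $v^n$ be as in the statement; one may always take $v^n_0=\Pi_nv_0$. By
\eqref{eq:stab} and Step~2, the sequence is Cauchy in probability in
$C([0,T];X)$. By lower semicontinuity, its limit $v$ has
$\sup_{t\le T}\norm{v_t}_V<\infty$ almost surely. On the compact set $K_R$, the
maps $F$ and $u\mapsto a(u)u$ are uniformly continuous, and $\Pi_nF\to F$
uniformly. Hence $\Pi_nF(v^n)\to F(v)$ and $a(v^n)v^n\to a(v)v$ in probability
in $C([0,T];X)$. All integrals in \eqref{eq:vn} therefore converge in
probability, and $v$ solves \eqref{eq:v}.

\emph{Step 4: the bounds.}
Take $v^n_0=\Pi_nv_0$ and $z^n=\Pi_nz$, which solves \eqref{eq:zn}. Then
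$H(v^n_0,z^n_0)\le H_0$. By \eqref{eq:LH}--\eqref{eq:decay}, the process
$H(v^n_t,z^n_t)$ obeys both bounds in \eqref{eq:H}. Pass to an almost surely
convergent subsequence. Since $H$ is lower semicontinuous on $X\times X$,
Fatou's lemma gives \eqref{eq:H}.
\end{proof}

Let $v^x$ be the solution with $v_0=x$. For bounded continuous $f$ on
$C([0,T];X)$, the mixture property of Step~2 passes to the limit by bounded
convergence. Thus $x\mapsto\E f(v^x)$ is Borel and
$\E f(v)=\int\E f(v^x)\,\PP(v_0\in\dd x)$. Consequently, a probability $\nu$ on
$V$ is invariant for the transition kernels of \eqref{eq:v} exactly when
$v_0\sim\nu$ implies $v_t\sim\nu$ for all $t$.

\begin{remark}[The solution concept]
Solutions in \cite{CG} are required to be continuous in $V$. By uniqueness they
coincide with ours, so the sets $\cJ_\eta$ agree. We never use this continuity,
but it follows directly from their hypothesis (R4), by which
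$\ip{J_kF(u)}{J_ku}_V$ converges for every $u\in V$ and is bounded by
$C\norm u_V^3$. Indeed, by ordinary and stochastic dominated convergence, each
term in the It\^o formula for $\norm{J_kv_t}_V^2$ converges uniformly on
$[0,T]$ in probability. So $\norm{v_t}_V$ is continuous. As $v$ is weakly
continuous in $V$, it is strongly continuous.
\end{remark}

\section{Invariant measures and the stationary scale}\label{sec:inv}

Invariant measures are obtained as limits of invariant measures of the Galerkin
equations. The bound on an arbitrary invariant measure comes from \eqref{eq:H}.

\begin{theorem}[Existence and stationary bounds]\label{thm:inv}
For every $\eta\in(0,1]$ the set $\cJ_\eta$ is nonempty, and every
$\nu\in\cJ_\eta$ satisfies $\int a^2y^p\dd\nu\le C$. In particular,
$\int\norm v_V^q\dd\nu\le C$.
\end{theorem}

\begin{proof}
\emph{Step 1: existence.}
The Krylov--Bogoliubov theorem says that every weak limit point of the
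time-averaged laws of a Feller process is invariant
\cite[Theorem~3.1.1]{DPZ}. Start \eqref{eq:vn} at $0$. By \eqref{eq:Ly} and
\eqref{eq:decay}, $\E y(v^n_t)^p\le C$, so \eqref{eq:vn} has an invariant
probability $\nu_n$ with $\int y^p\dd\nu_n\le C$. These measures are tight in
$X$. Along a subsequence they converge weakly to some $\nu$, and $\nu(V)=1$ by
lower semicontinuity. By Skorokhod's theorem, choose initial data
$v^n_0\sim\nu_n$ converging almost surely in $X$ to $v_0\sim\nu$.
Theorem~\ref{thm:wp} gives $\Law(v_t)=\lim\nu_n=\nu$ for every $t$.

\emph{Step 2: the moment bound.}
We use a standard truncation; compare \cite[Proposition~4.24]{Ha}. Let
$\nu\in\cJ_\eta$, $v_0\sim\nu$, and $z_0=0$. Since $y^p\le H$, Jensen's
inequality and \eqref{eq:H} give
\[
 \int(y^p\wedge N)\dd\nu\le\E[H_t\wedge N]
 \le\E\bigl[(e^{-ct}H_0+C)\wedge N\bigr].
\]
Letting $t\to\infty$ and then $N\to\infty$ yields $\int y^p\dd\nu\le C$.

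\emph{Step 3: the weight.}
Start \eqref{eq:vn} at $\Pi_nv_0$. By \eqref{eq:Ly}, \eqref{eq:super}, and
Step~2, $\E\int_0^1(a^2y^p)(v^n_t)\dd t\le C$. Fatou's lemma and stationarity
complete the proof.
\end{proof}

\section{Stationary Cauchy-law limit}\label{sec:limit}

For probabilities on a Banach space, $\dBL(\nu,\nu')$ is the supremum of
$|\int f\dd\nu-\int f\dd\nu'|$ over $1$-Lipschitz functions with $|f|\le1$.
For $0<\alpha<1$, $\mathsf W_\alpha(\nu,\nu')$ is the infimum of
$\E\norm{x-x'}^\alpha$ over couplings $(x,x')$ of $\nu$ and $\nu'$. Every
coupling satisfies
\begin{equation}\label{eq:BL}
 \dBL(\nu,\nu')\le\E\bigl[2\wedge\norm{x-x'}\bigr]\le2\,\E\norm{x-x'}^p.
\end{equation}

\subsection{The limiting linear equation}
One-dimensional projections suffice to identify the limit. The scalar
computation below is classical and is also used in \cite[\S1.4]{DG}.

\begin{proposition}[Invariant law of the linear equation]\label{prop:linear}
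The measure $\nu_*$ is the unique invariant probability of \eqref{eq:z}, and
$\int\norm z_V^q\dd\nu_*<\infty$.
\end{proposition}

\begin{proof}
Let $z_0\sim\nu_*$, $\ell\in V^*$, and $\gamma=\norm{\ell\circ G}$. If
$\gamma=0$, then $\ell(z_t)=0$ for all $t$. Otherwise $\ell(z_t)$ is a
diffusion on $\R$ with generator $\frac12(a_0^2x^2+\gamma^2)\partial_x^2$.
A diffusion with generator $\frac12\kappa(x)\partial_x^2$, where $\kappa$ is
continuous and positive and $1/\kappa$ is integrable, preserves its speed
measure $\dd x/\kappa(x)$ \cite[\S\S V.53--54]{RW}. Here the normalized speed
measure is the Cauchy law of scale $\gamma/a_0$. This is the law of the
Gaussian ratio $\ell(z_0)$. So $\ell(z_t)$ and $\ell(z_0)$ have the same law
for every $\ell$, and $z_t\sim\nu_*$.

Two solutions differ by $e^{a_0W_t-a_0^2t/2}(z_0-z_0')$, which tends to zero
almost surely. This gives uniqueness. The moment is finite because
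$\E|\zeta|^{-q}<\infty$.
\end{proof}

\subsection{Convergence of invariant measures}
Let $\mathbf P^T_\nu$ be the law in $C([0,T];X)$ of the solution of
\eqref{eq:v} with $v_0\sim\nu$. Let $\mathbf P^T_*$ be that of the solution of
\eqref{eq:z} with $z_0\sim\nu_*$.

\begin{theorem}[Uniform small-forcing limit]\label{thm:main}
Under Assumption~\ref{ass}, there is a constant $C$ such that, for all
$\eta\in(0,1]$, $\nu\in\cJ_\eta$, $\alpha\in(0,q)$, and $T>0$,
\begin{gather}
 \dBL(\nu,\nu_*)\le C\eta^p,\label{eq:main1}\\
 \Bigl|\int\norm x_X^\alpha\dd\nu-\int\norm x_X^\alpha\dd\nu_*\Bigr|
 \le\mathsf W_\alpha(\nu,\nu_*)\le C\eta^{\min\{\alpha,\,q-\alpha\}},
 \label{eq:main2}\\
 \dBL(\mathbf P^T_\nu,\mathbf P^T_*)\le C(1+T)\eta^p.\label{eq:main3}
\end{gather}
The distances in \eqref{eq:main1} and \eqref{eq:main2} are taken over $X$.
\end{theorem}

\begin{proof}
\emph{Step 1: a coupling.}
Solve \eqref{eq:v} and \eqref{eq:z} with the same noises, from $v_0\sim\nu$ and
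$z_0\sim\nu_*$. By Theorem~\ref{thm:inv} and Proposition~\ref{prop:linear},
$\E H_0<\infty$, and $(v_t,z_t)$ is a coupling of $\nu$ and $\nu_*$ at every
time. Choose $t$ with $e^{-ct}\E H_0\le1$ and let $\pi=\Law(v_t,z_t)$. By
\eqref{eq:H}, $\int H\dd\pi\le C$. Since $\norm{v-z}_X^p\le\eta^pH$,
\begin{equation}\label{eq:pi}
 \int\norm{v-z}_X^p\dd\pi\le C\eta^p .
\end{equation}
With \eqref{eq:BL}, this proves \eqref{eq:main1}.

\emph{Step 2: moments.}
The first inequality in \eqref{eq:main2} follows from the subadditivity of
$r\mapsto r^\alpha$. For $\alpha\le p$, the second follows from \eqref{eq:pi}
and Jensen's inequality. For $p<\alpha<q$, the moment bounds on the two
marginals give $\int\norm{v-z}_X^q\dd\pi\le C$. H\"older's inequality between
the exponents $p$ and $q=2p$ then gives
$\int\norm{v-z}_X^\alpha\dd\pi\le C(\eta^p)^{(q-\alpha)/p}=C\eta^{q-\alpha}$.

\emph{Step 3: paths.}
Start the pair from $\pi$. Its paths form a coupling of $\mathbf P^T_\nu$ and
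$\mathbf P^T_*$, and now $\E H_0\le C$. The second bound in \eqref{eq:H} gives
\[
 \PP\Bigl(\sup_{t\le T}\norm{v_t-z_t}_X>\varepsilon\Bigr)
 \le C(1+T)(\eta/\varepsilon)^p .
\]
Integrating over $0<\varepsilon<2$ and using \eqref{eq:BL} proves
\eqref{eq:main3}.
\end{proof}

\appendix

\section{The optimal bounded--Lipschitz rate}\label{app}

Bounded test functions do not see how large $v-z$ is once it exceeds $2$.
Replacing powers by logarithms exploits this and removes the dependence of the
exponent on $p$.

\begin{theorem}[Square-root rate]\label{thm:half}
Under Assumption~\ref{ass}, $\dBL(\nu,\nu_*)\le C\eta^{1/2}$ for all
$\eta\in(0,1]$ and $\nu\in\cJ_\eta$.
\end{theorem}

\begin{proof}
Since $\dBL\le2$, we may assume that $\eta$ is small. We work at level $n$.

\emph{Step 1: the tail of $v$.}
Let $m=\sqrt y$. By \eqref{eq:size} with $\alpha=1$,
$\LL m\le\frac12C_V\eta\rho m+Ca^2$. By \eqref{eq:y}, the quadratic variation
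of $m$ has rate at least $a^2(y-1)^2/y\ge a^2(m^2-2)$. Hence, for $R>0$,
\[
 \LL\log(1+m/R)\le\frac{Ca^2}{R}
 +\frac{C_V\eta\rho\,m(R+m)-a^2m^2}{2(R+m)^2}.
\]
If $R\le\eta^{-1/2}$, then \eqref{eq:a} and $\rho\le Cm$ give, for small
$\eta$,
\[
 C_V\eta\rho\,m(R+m)\le\bigl(C_V/b_1+C\sqrt\eta\bigr)a^2m^2\le(1-q)a^2m^2 .
\]
So $\LL\log(1+m/R)\le Ca^2/R-\frac p4a^2\mathbf 1_{\{m\ge R\}}$. Put
$R=\theta\eta^{-1/2}$ and integrate against $\theta^{1/2}\dd\theta$ over
$(0,1)$. The function
$\Gamma=\int_0^1\theta^{1/2}\log(1+\sqrt\eta\,m/\theta)\dd\theta$ then
satisfies
\begin{equation}\label{eq:Gamma}
 \LL\Gamma\le C\sqrt\eta\,a^2-ca^2(1\wedge\eta y)^{3/4}.
\end{equation}

\emph{Step 2: the difference.}
The function $\Psi=(\eta D)^{3/4}$ dominates both $\norm{v-z}_X^{3/4}$ and
$(\eta y)^{3/4}$. By concavity of the logarithm and \eqref{eq:LD},
\begin{equation}\label{eq:Psi}
 \LL\log(1+\Psi)\le\frac{\LL\Psi}{1+\Psi}
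 \le-c\,(2\wedge\norm{v-z}_X)+Ca^2(1\wedge\eta y)^{3/4}.
\end{equation}

\emph{Step 3: the sum.}
Let $\widetilde H=\log(1+\Psi)+A_1\Gamma+A_2\sqrt\eta\,y^p$. Choose $A_1$ and
then $A_2$ large. Then $0\le\widetilde H\le CH$, and \eqref{eq:Psi},
\eqref{eq:Gamma}, and \eqref{eq:Ly} give
\[
 \LL\widetilde H\le C\sqrt\eta-c\,(2\wedge\norm{v-z}_X).
\]
Start from $(\Pi_nv_0,\Pi_nz_0)$, where $v_0\sim\nu$ and $z_0\sim\nu_*$. Apply
\eqref{eq:super} and let $n\to\infty$. With \eqref{eq:BL}, this gives
\[
 T\,\dBL(\nu,\nu_*)\le\E\int_0^T(2\wedge\norm{v_t-z_t}_X)\dd t
 \le C\,\E H_0+CT\sqrt\eta .
\]
Since $\E H_0<\infty$, it remains to divide by $T$ and let $T\to\infty$.
\end{proof}

\begin{example}[The exponent $1/2$ is attained]
Let $V=X=\R^2$, viewed as the constant vector fields on a torus. Take
\[
 F(x)=(x_1x_2,-x_1^2),\qquad \rho=0,\qquad \psi(r)=\sqrt{1+r},\qquad G=e_1,
\]
with $B$ scalar. Since $\ip{F(x)}{x}=0$, Assumption~\ref{ass} holds, and so do
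the hypotheses of \cite{CG}. Under $\nu_*$, the coordinate $x_1$ is standard
Cauchy and $x_2=0$. The second component of \eqref{eq:v} is
$\dd v_2=\eta v_1^2\dd t+v_2\dd W$. For $\nu\in\cJ_\eta$, the It\^o formula for
$\arctan v_2$ and stationarity give
\[
 \int\frac{\eta x_1^2}{1+x_2^2}\dd\nu=\int\frac{x_2^3}{(1+x_2^2)^2}\dd\nu .
\]
Therefore the function
\[
 f(x)=\frac{1\wedge\eta x_1^2}{1+x_2^2}-\frac{x_2^3}{(1+x_2^2)^2}
\]
has $\int f\dd\nu\le0$, whereas
$\int f\dd\nu_*\ge\nu_*(|x_1|\ge\eta^{-1/2})
=\frac2\pi\arctan\sqrt\eta\ge\frac12\sqrt\eta$. As $f$ is bounded and Lipschitz
uniformly in $\eta\le1$, we conclude that $\dBL(\nu,\nu_*)\ge c\,\eta^{1/2}$.
\end{example}

\end{document}
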